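\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Abar}{\overline{A}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[The Equation $x^n+y^n=Cz^e$]{Frey Curves with Cyclotomic $2$-Division Field and the Equation $x^n+y^n=Cz^e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C \ge 3$ be any integer. We show that for all $n$ outside a set of
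density zero, the equation $x^n+y^n=Cz^e$ has no solution with $x$, $y$
coprime and $z \ne 0$, whatever the exponent $e \ge 2$. This is deduced from
an asymptotic theorem for signature $(r,r,p)$, which applies whenever the
primes dividing $2C$ have even order modulo $r$. The proof uses the modular
approach, but computes no newforms and solves no $S$-unit equations. Instead,
Kronecker's theorem on roots of unity determines the elliptic curves that can
appear after level-lowering.
\end{abstract}

\maketitle

\section{Introduction}
Much of the modular approach over totally real fields was developed with the
generalized Fermat equation
\begin{equation}\label{eqn:main}
x^r+y^r=Cz^p
\end{equation}
in mind. Here $r \ge 5$ is a fixed prime, $C$ is a positive integer, and the
prime $p$ varies. We call an integer solution $(a,b,c)$ of an equation of this
shape \textbf{proper} if $\gcd(a,b)=1$ and $c \ne 0$. An attack on
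\eqref{eqn:main} has three stages.
\begin{enumerate}
\item[(i)] Attach to a solution a modular elliptic curve over $\Q(\zeta_r)^+$.
\item[(ii)] Prove that its mod $p$ representation is irreducible, and lower
the level, so as to arrive at one of finitely many Hilbert newforms.
\item[(iii)] Eliminate these newforms.
\end{enumerate}
For every $r$, the first stage was carried out by Freitas \cite{F}, and the
second is supplied by the irreducibility criteria of Freitas and Siksek
\cite{FS}. The obstacle is the third stage. It is usually done by computing
the newforms, as in \cite{DF}, \cite{FS}, \cite{F}, \cite{BCDF} for
$r=5$, $7$, $13$ and particular families of coefficients $C$. Such computations
quickly become impossible as $r$ grows.

Several authors have looked for arguments that work for general $r$. Mocanu
\cite{Mocanu} gives criteria based on $S$-unit equations, in the spirit of
\cite{FS2}. Freitas and Najman \cite{FN} use a symplectic argument to exclude,
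for infinitely many $C$ and a positive density of exponents $p$, the solutions
with $2 \mid a+b$ or $r \mid a+b$. The Frey curves of \cite{F} are studied
further in \cite{F2}, for $C>2$ having no prime factor $\equiv 0,1 \pmod{r}$.
The preprint \cite{Leg} eliminates newforms arising in Darmon's programme
\cite{Darmon} by examining their residual representations at an auxiliary
prime.

\bigskip

In this paper we give a new way of carrying out stage (iii). It works for all
large $p$, and its hypotheses are congruence conditions on the primes dividing
$2C$.

\begin{thm}\label{thm:prime}
Let $r \ge 5$ be a prime. Let $S$ be a finite set of primes containing $2$,
each of which has even multiplicative order modulo $r$. There is a constant
$B(r,S)$ with the following property. Let $p>B(r,S)$ be prime, and let
$C \ge 3$ be an integer whose prime factors belong to $S$; if
$r \equiv 1 \pmod{4}$, suppose that $C \ne 16$.
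\begin{itemize}
\item[(I)] Equation \eqref{eqn:main} has no proper solution $(a,b,c)$ with
$r \nmid c$.
\item[(II)] If $3 \notin S$ and the order of $3$ modulo $r$ is divisible by
$4$, then \eqref{eqn:main} has no proper solution at all.
\end{itemize}
\end{thm}

Any given $S$ satisfies the hypothesis for a positive proportion of the primes
$r$. By playing two such primes against each other we obtain our main result,
in which there is no longer any condition on the prime factors of $C$, on $c$,
or on the last exponent.

\begin{thm}\label{thm:density}
Let $S$ be any finite set of primes. For all positive integers $n$ outside a
set of natural density $0$, depending only on $S$, the following holds. For
every integer $e \ge 2$, and every integer $C \ge 3$ whose prime factors belong
to $S$, the equation
\[
x^n+y^n=Cz^e
\]
has no proper solution.
\end{thm}

Granville \cite{Granville} and Heath-Brown \cite{HB} deduced from Faltings'
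theorem that Fermat's Last Theorem holds for almost all exponents. For a
\emph{fixed} $e$, their argument and the theorem of Darmon and Granville
\cite{DG} give the conclusion of Theorem~\ref{thm:density}. The content of the
theorem is that one set of exponents $n$ serves for all $e$. We know of no
earlier result of this kind that applies to every $C \ge 3$.

\bigskip

The idea of the proof is as follows. Frey curves built from three real factors
of $x^r+y^r$ have full $2$-torsion over $K=\Q(\zeta_r)^+$. After
level-lowering they lead to an $S$-unit equation in $K$, and this has many
solutions. We use instead one real factor and two complex conjugate ones, which
gives a curve over $K$ whose $2$-division field is the CM field
$L=\Q(\zeta_r)$. We show that level-lowering produces another elliptic curve
with this $2$-division field. Its Legendre parameter $w$ satisfies
$w\overline{w}=1$. Our hypothesis says that no bad prime splits in $L/K$, and
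so $w$ is a root of unity. The resulting short list of curves does not depend
on $S$, and is eliminated by local arguments. The use of Kronecker's theorem on
quotients $u/\overline{u}$ goes back, of course, to Kummer.

We do not solve \eqref{eqn:main} in general. The method breaks down when $2C$
has a prime factor of odd order modulo $r$. It also leaves open the cases $C=1$
and $C=2$, where the solutions $(1,0,1)$ and $(1,1,1)$ give curves on our list.
We have not made $B(r,S)$ explicit. Far stronger statements follow from the
$abc$ conjecture, and a proof of Vojta's conjecture has been announced without
details (see \cite[Section 1.4]{Turcas}). Nothing here depends on that
announcement.

\section{Preliminaries}\label{sec:prelim}
The following notation remains in force until the end of
Section~\ref{sec:prime}.

\medskip
\begin{tabular}{lll}
$r$, $S$ & $\qquad$ & as in Theorem~\ref{thm:prime} (so $r \notin S$),\\
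$\zeta$ & & a primitive $r$-th root of unity,\\
$L$ & & $\Q(\zeta)$, with complex conjugation $u \mapsto \overline{u}$,\\
$K$ & & the maximal real subfield of $L$,\\
$\fr$ & & the prime of $K$ above $r$,\\
$T$ & & the set of primes of $K$ above $S \cup \{r\}$,\\
$\delta$ & & $(\zeta-\zeta^{-1})/(\zeta+\zeta^{-1})$,\\
$p$ & & a prime $\ge 5$ not in $S \cup \{r\}$,\\
$C$ & & a positive integer whose prime factors belong to $S$,\\
$(a,b,c)$ & & a proper solution of \eqref{eqn:main}, and $s=a+b$, $d=a-b$.
\end{tabular}

\bigskip

As $\zeta+\zeta^{-1}$ is a unit, $\delta^2$ generates $\fr$. Also
$\overline{\delta}=-\delta$ and $L=K(\delta)$. If $q \in S$, then the subgroup
of $(\Z/r\Z)^*$ generated by $q$ contains $-1$. Hence \emph{no prime of $T$
splits in $L$}. Let
\[
A=\frac{\zeta a+\zeta^{-1} b}{\zeta+\zeta^{-1}}=\frac{s+\delta d}{2}.
\]
Then $A+\Abar=s$ and $a^r+b^r=s \cdot \Norm_{L/\Q}(A)$. Our Frey curve is
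\begin{equation}\label{eqn:frey}
E \; : \; Y^2=X(X-\delta A)(X+\delta \Abar)
=X(X^2-\delta^2 d\, X-\delta^2 A \Abar).
\end{equation}
It is the analogue of the curve attached to $x^3+y^3=z^p$ by Darmon and
Granville \cite{DG}. It is defined over $K$, it satisfies $K(E[2])=L$, and it
has invariants
\begin{equation}\label{eqn:inv}
c_4=16\delta^2(s^2-A\Abar), \qquad
\Delta=16\delta^6(sA\Abar)^2, \qquad
j=\frac{2^8(s^2-A\Abar)^3}{(sA\Abar)^2}.
\end{equation}
We write $\rhobar_{E,p}$ for the representation of $\Gal(\overline{K}/K)$ on
$E[p]$.

\begin{lem}\label{lem:frey}
\begin{enumerate}
\item[(i)] Let $\fl \nmid 2r$. Then $E$ has multiplicative reduction at $\fl$
if $\fl \mid sA\Abar$, and good reduction otherwise. If $\fl \notin T$ then
$p \mid \upsilon_\fl(\Delta)$.
\item[(ii)] Let $q \in S$ and $\fq \mid q$. Then
$\upsilon_q(s)=\upsilon_q(Cc^p)$. If $q \mid s$ then
$\upsilon_\fq(j)=8\upsilon_q(2)-2\upsilon_q(s)$.
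\item[(iii)] If $r \nmid c$, then the image under $\rhobar_{E,p}$ of the
inertia group at $\fr$ has order $4$.
\end{enumerate}
\end{lem}
\begin{proof}
The $r$ factors $a+\zeta^i b$ of $Cc^p$ are pairwise coprime away from $r$, and
$s$, $A$, $\Abar$ are unit multiples of three of them. With \eqref{eqn:inv},
this gives (i).

A prime of $L$ above $q \in S$ is fixed by complex conjugation. If it divided
one of $A$, $\Abar$ it would divide both, which is impossible. Thus
$q \nmid \Norm(A)$, and (ii) follows.

If $r \nmid c$, then $j$ is integral at $\fr$ and $\upsilon_\fr(\Delta)=3$. As
$r \ge 5$, inertia acts through a group of order $12/\gcd(12,3)=4$.
\end{proof}

\begin{prop}\label{prop:lower}
There is a finite set $\cF$ of Hilbert newforms over $K$, of parallel weight
$2$, trivial character and level supported on $T$, which depends only on $r$
and $S$ and has the following property. If $p$ is large in terms of $r$ and
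$S$, then $\rhobar_{E,p}$ is irreducible, and
\begin{equation}\label{eqn:cong}
\rhobar_{E,p} \sim \rhobar_{f,\varpi}
\end{equation}
for some $f \in \cF$ and some prime $\varpi \mid p$ of its Hecke field $\Q_f$.
\end{prop}
\begin{proof}
By a theorem of Freitas \cite{F}, an elliptic curve over a real abelian field
unramified at $3$ is modular if it is semistable above $3$. Thus $E$ is
modular. By \cite[Theorem 2]{FS}, if $p$ is large in terms of the totally real
Galois field $K$, then every elliptic curve over $K$ that is semistable above
$p$ has irreducible mod $p$ representation. This applies to $E$.

Finally we use the level-lowering theorems of Fujiwara, Jarvis and Rajaei, in
the form \cite[Theorem 7]{FS2}. For $p$ large in terms of $K$, the hypotheses
are that $E$ is modular, that $\rhobar_{E,p}$ is irreducible, and that at each
prime above $p$ the curve is semistable with minimal discriminant of valuation
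divisible by $p$. The conclusion is that \eqref{eqn:cong} holds, where the
level of $f$ is obtained from the conductor of $E$ by removing the
multiplicative primes at which that valuation is divisible by $p$. By
Lemma~\ref{lem:frey}, the hypotheses hold and the level is supported on $T$.
Conductor exponents of elliptic curves over $K$ are bounded, so there are
finitely many possible $f$.
\end{proof}

Let $f \in \cF$, and let $\pi_\fl$ be the local component at $\fl$ of the
associated automorphic representation. We need two known facts.
\begin{enumerate}
\item[(H1)] (Carayol \cite{Carayol}, Taylor \cite{Taylor}, Blasius
\cite{Blasius2}.) For $\varpi \nmid \Norm(\fl)$, the restriction of
$\rho_{f,\varpi}$ to a decomposition group at $\fl$ corresponds to $\pi_\fl$
under the local Langlands correspondence, and $\pi_\fl$ is tempered. In
particular, for a fixed lift $\sigma_\fl$ of Frobenius,
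$t=\Tr \rho_{f,\varpi}(\sigma_\fl)$ is an algebraic number independent of
$\varpi$, and $\lvert t \rvert \le 2\sqrt{\Norm(\fl)}$ unless $\pi_\fl$ is
special.
\item[(H2)] (See \cite{Blasius1} and \cite[Section 2]{FS2}.) Suppose
$\Q_f=\Q$. If $[K:\Q]$ is odd, or if some $\pi_\fl$ is special or
supercuspidal, then there is an elliptic curve $E^\prime/K$ whose Tate modules
give the representations $\rho_{f,p}$.
\end{enumerate}

\begin{lem}\label{lem:trace}
Let $\fl$ be a prime of $K$ such that $\pi_\fl$ is not special. Suppose that
\eqref{eqn:cong} holds, with $p$ large in terms of $f$ and $\fl$. Then $E$ has
potentially good reduction at $\fl$. If $\fl \notin T$, then $E$ has good
reduction at $\fl$ and $a_\fl(E)=a_\fl(f)$.
\end{lem}
\begin{proof}
Let $t$ be as in (H1). If $E$ has potentially multiplicative reduction at
$\fl$, then $t \equiv \pm(\Norm(\fl)+1) \pmod{\varpi}$. As
$\lvert t \rvert<\Norm(\fl)+1$, this bounds $p$.

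Now let $\fl \notin T$. Since $E$ is semistable at $\fl$, it has good reduction
there, and $a_\fl(E) \equiv a_\fl(f) \pmod{\varpi}$. By Hasse's bound there are
finitely many possible values of $a_\fl(E)$, so for large $p$ the congruence is
an equality.
\end{proof}

\begin{cor}\label{cor:small}
Let $\ell \notin S \cup \{r\}$ be a prime. If $p$ is large in terms of $r$, $S$
and $\ell$, then $\ell \nmid c$.
\end{cor}
\begin{proof}
If $\ell \mid c$, then some $\fl \mid \ell$ divides $sA\Abar$, and $E$ has
multiplicative reduction at $\fl$. Every $f \in \cF$ is unramified at $\fl$, so
this contradicts Lemma~\ref{lem:trace}.
\end{proof}

\section{Elliptic curves with $2$-division field $L$}
Recall that in characteristic $\ne 2$ the curves
\begin{equation}\label{eqn:pair}
Y^2=X(X^2+uX+v), \qquad Y^2=X(X^2-2uX+v^\prime), \qquad v^\prime=u^2-4v,
\end{equation}
are $2$-isogenous. Their $2$-division fields are generated by $\sqrt{v^\prime}$
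and $\sqrt{v}$ respectively.

\begin{lem}\label{lem:finite}
Over a finite field of odd characteristic, if $v$ and $v^\prime$ are
non-squares, then the number of points on the curves \eqref{eqn:pair} is
$\equiv 2 \pmod{4}$.
\end{lem}
\begin{proof}
The only rational point of order $2$ on the first curve is $(0,0)$. A point $P$
with $2P=(0,0)$ satisfies $X(P)^2=v$, and so is not rational.
\end{proof}

The next lemma is a variant of a well-known argument; compare \cite{Katz} and
\cite{FS2}.

\begin{lem}\label{lem:isog}
Let $E^\prime/K$ be an elliptic curve. Suppose that, for all but finitely many
$\fl$, the number $\# E^\prime(\F_\fl)$ is even, and is divisible by $4$ if
$\fl$ splits in $L$. Then $E^\prime$ is $K$-isogenous to a curve whose
$2$-division field is $K$ or $L$.
\end{lem}
\begin{proof}
By Chebotarev's theorem the image of $\rhobar_{E^\prime,2}$ has no element of
order $3$. Thus $E^\prime$ has a $K$-point of order $2$, and may be written as
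the first curve in \eqref{eqn:pair}. Suppose that neither $v$ nor $v^\prime$ is
a square in $L$. A group is not the union of two proper subgroups, so some
automorphism of $L(\sqrt{v},\sqrt{v^\prime})$ fixes $L$ and changes the sign of
both square roots. Hence there are infinitely many $\fl$ that split in $L$ and
at which $v$ and $v^\prime$ are non-squares. By Lemma~\ref{lem:finite}, this
contradicts the hypothesis.
\end{proof}

The following is the key observation.

\begin{prop}\label{prop:kron}
Let $E^\prime/K$ have good reduction outside $T$, and suppose
$K(E^\prime[2])=L$. Then over $L$ the curve $E^\prime$ is a quadratic twist of
$Y^2=X(X-1)(X-w)$, where $w \ne 1$ is a root of unity in $L$. In particular,
\begin{equation}\label{eqn:jw}
j(E^\prime)=\frac{2^8(w+w^{-1}-1)^3}{w+w^{-1}-2}
\end{equation}
is integral at every prime other than $\fr$.
\end{prop}
\begin{proof}
We can write $E^\prime : Y^2=X(X-\alpha)(X-\overline{\alpha})$ with
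$\alpha \in L \setminus K$. Let $w=\alpha/\overline{\alpha}$. Then $w \ne 1$,
the curve is a twist of the stated one, and \eqref{eqn:jw} holds.

Let $\fQ$ be a prime of $L$. If $\fQ$ lies above $T$, then
$\overline{\fQ}=\fQ$ and so $\upsilon_\fQ(w)=0$. Otherwise $\fQ \nmid 2$ and
$j(E^\prime)$ is integral at $\fQ$, so \eqref{eqn:jw} again gives
$\upsilon_\fQ(w)=0$. Thus $w$ is a unit. All its complex embeddings have
absolute value $1$, and by Kronecker's theorem it is a root of unity.

If $w=-1$ then $j(E^\prime)=1728$. Otherwise $w=\pm \zeta^i$ with $r \nmid i$,
and $w+w^{-1}-2=(w-1)^2/w$ is a unit away from $r$.
\end{proof}

\section{Inertia at primes above $2$}
This section is needed only for $C=4$, $8$, $16$. Let $W$ be the maximal
unramified extension of $\Q_2$, and fix an embedding $L \hookrightarrow W$. Let
$F/W$ be an elliptic curve with potentially good reduction. By Serre and Tate
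\cite[Section 2]{ST}, the field $M(F)=W(F[m])$ is the same for all odd
$m \ge 3$, and $\Phi(F)=\Gal(M(F)/W)$ embeds in the automorphism group of the
reduced curve. Taking $m=3$, we regard $\Phi(F)$ as a subgroup of
$\SL_2(\F_3)$.

We shall distinguish these fields by an invariant of quartic extensions.
Suppose that $N=W(\theta)$, where $\theta$ is a root of an Eisenstein
polynomial
\begin{equation}\label{eqn:eis}
G(U)=U^4+2(a_3U^3+a_2U^2+a_1U+a_0), \qquad a_i \in \OO_W, \quad
a_0,a_1 \in \OO_W^*.
\end{equation}
Then
\[
\iota(N)=a_1^4/a_0^3 \bmod{2} \; \in \; \overline{\F}_2^{\,*}
\]
depends only on $N$. Indeed, $2a_0$ is the norm of $\theta$, and $a_1$ is
congruent to $G^\prime(\theta)/2$ modulo the maximal ideal. Any other
uniformizer is $h(\theta)$, where $h \in \OO_W[U]$, $h(0)$ is even and
$\gamma=h^\prime(0)$ is a unit. For conjugates $\theta_i \ne \theta_k$ of
$\theta$, both $h(\theta_i)/\theta_i$ and
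$(h(\theta_i)-h(\theta_k))/(\theta_i-\theta_k)$ are congruent to $\gamma$. So
the change of uniformizer multiplies the residue of $a_0$ by $\gamma^4$ and
that of $a_1$ by $\gamma^3$.

The map $X_0(3) \rightarrow X(1)$ is $h \mapsto (h+27)(h+3)^3/h$. Hence, for
$j=j(F) \ne 0$, $1728$, the four subgroups of order $3$ of $F$ correspond to
the roots of
\[
g_j(X)=X^3(X+24)-j(X-3).
\]
Suppose that $3 \nmid \upsilon(j)$ and that $g_j$ defines a field $N$ as above.
The discriminant of $F$ has valuation prime to $3$, and its cube root lies in
$M(F)$. Thus $12 \mid \#\Phi(F)$, which forces $\Phi(F)=\SL_2(\F_3)$. The
subgroups of index $4$ in this group are conjugate. Therefore
$\iota(F):=\iota(N)$ depends only on the field $M(F)$.

\begin{lem}\label{lem:E2}
Let $E$ be the Frey curve \eqref{eqn:frey}. If $\upsilon_2(s)=2$ or $3$, then
$\Phi(E)=\SL_2(\F_3)$ and $\iota(E)=1$. If $\upsilon_2(s)=4$, then
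$\#\Phi(E) \le 2$.
\end{lem}
\begin{proof}
In each case $j$ is integral, by Lemma~\ref{lem:frey}. If $\upsilon_2(s)=4$
then $j$ is a unit, so the reduced curve has automorphism group $\{\pm 1\}$.

Suppose $\upsilon_2(s)=2$ or $3$. Then $d/2$ is odd. As
$\delta^2=1-4/(\zeta+\zeta^{-1})^2$, we have
\[
-A\Abar=\delta^2(d/2)^2-(s/2)^2 \equiv 1 \pmod{4}.
\]
If $\upsilon_2(s)=2$, then \eqref{eqn:inv} gives $j \equiv 16 \pmod{64}$. If
$\upsilon_2(s)=3$, we replace $E$ by the $2$-isogenous curve in
\eqref{eqn:pair}. This does not change $M(E)$, and the new $j$-invariant is
\[
j=\frac{16(4\delta^2d^2-3s^2)^3}{-s^4A\Abar} \equiv 16 \pmod{64}.
\]
In either case,
\[
2^{-4} g_j(2+2U) \equiv U^4+2U^2+2U+2 \pmod{4}.
\]
This has the form \eqref{eqn:eis} with $a_0 \equiv a_1 \equiv 1 \pmod{2}$.
\end{proof}

\begin{lem}\label{lem:Ew}
Let $E^\prime$ and $w$ be as in Proposition~\ref{prop:kron}.
\begin{enumerate}
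\item[(i)] If $w=-1$, then $\#\Phi(E^\prime)$ is prime to $3$ and greater than
$2$.
\item[(ii)] If $w \ne -1$, then $\Phi(E^\prime)=\SL_2(\F_3)$, and
$\iota(E^\prime) \ne 1$ for a suitable choice of the embedding
$L \hookrightarrow W$.
\end{enumerate}
\end{lem}
\begin{proof}
If $w=-1$, then $E^\prime/W$ is a quadratic twist of $Y^2=X^3-X$. Its
discriminant is a cube, so $3 \nmid \#\Phi(E^\prime)$. If
$\Phi(E^\prime) \subseteq \{\pm 1\}$, then $Y^2=X^3-X$ would be a quadratic
twist of a curve with good reduction, and would have even conductor exponent.
But its conductor is $2^5$. This proves (i).

Otherwise $w=\epsilon \xi^2$, where $\epsilon=\pm 1$ and $\xi$ is a primitive
$r$-th root of unity. Let $\omega=\xi+\xi^{-1}$. Both $\omega$ and $\omega+1$
are units. Since $w+w^{-1}-2 \equiv \epsilon\omega^2 \pmod{4}$, we have
$j=j(E^\prime)=2^8J$ with $J \equiv (\omega^2+\epsilon)^3/\omega^2 \pmod{4}$.
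Choose $z \in \OO_W^*$ such that $z^2 \equiv (\omega+1)^3/\omega \pmod{2}$.
Then
\[
J \equiv z^4(1+2\kappa) \pmod{4}, \qquad
\kappa=\begin{cases}
\omega/(\omega+1)^2 & \text{if $\epsilon=1$},\\
1/(\omega+1) & \text{if $\epsilon=-1$}.
\end{cases}
\]
Consequently
\[
(4z)^{-4} g_j\big(4z(1+U)\big) \equiv U^4+2U^2+2z^{-1}(1+U)^3+2\kappa \pmod{4}.
\]
Here $a_1 \equiv z^{-1}$ and $a_0 \equiv z^{-1}+\kappa \pmod{2}$. In
$\overline{\F}_2$ we therefore have $a_1^2=\omega/(\omega+1)^3$, while
$a_0^2=\omega/(\omega+1)^4$ if $\epsilon=1$ and $a_0^2=1/(\omega+1)^3$ if
$\epsilon=-1$. So the polynomial has the form \eqref{eqn:eis}, and
\[
\iota(E^\prime)^2=\begin{cases}
\omega & \text{if $\epsilon=1$},\\
\omega^4/(\omega+1)^3 & \text{if $\epsilon=-1$}.
\end{cases}
\]
In the first case $\iota(E^\prime) \ne 1$, as $\omega+1$ is a unit. In the
second, suppose $\iota(E^\prime)=1$ for every embedding. Then
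$\omega^4+\omega^3+\omega^2+\omega+1$ is divisible by $2$ in
$\OO_K=\Z[\omega]$. Thus, modulo $2$, the minimal polynomial of $\omega$
divides an irreducible quartic. Its degree is $(r-1)/2$, so $r=9$, which is
absurd.
\end{proof}

\section{Proof of Theorem~\ref{thm:prime}}\label{sec:prime}
Suppose that (I) or (II) fails. Then there is a sequence of counterexamples
$(a,b,c,C,p)$ to that part, with $p \rightarrow \infty$. By
Lemma~\ref{lem:frey}(ii) we have $C \mid s$. As $C \ge 3$, each counterexample
falls into one of the following cases.
\begin{enumerate}
\item[(a)] $s$ is divisible by an odd prime of $S$, or by $32$. Then $E$ has
potentially multiplicative reduction at a prime $\fq$ above $S$.
\item[(b)] $\upsilon_2(s)=2$ or $3$.
\item[(c)] $\upsilon_2(s)=4$ and $C$ is a power of $2$. As
$\upsilon_2(s)=\upsilon_2(Cc^p)$ and $p \ge 5$, we then have $C=16$, and so
$r \equiv 3 \pmod{4}$.
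\end{enumerate}
After passing to a subsequence, we may suppose that the case, the prime $\fq$
in case (a), and the newform $f$ of Proposition~\ref{prop:lower} are the same
for all terms.

We first attach an elliptic curve to $f$. For each $\fl \notin T$,
Lemma~\ref{lem:trace} gives
\begin{equation}\label{eqn:equal}
a_\fl(f)=a_\fl(E) \qquad \text{for all sufficiently late terms of the sequence.}
\end{equation}
By strong multiplicity one, $\Q_f=\Q$. In case (a), $\pi_\fq$ is special, by
Lemma~\ref{lem:trace}. In case (b), Lemma~\ref{lem:E2} shows that inertia at a
prime above $2$ acts on $E[p]$ through a non-abelian group of order prime to
$p$. This action is absolutely irreducible, so by (H1) the local component at
that prime is supercuspidal. In case (c), $[K:\Q]=(r-1)/2$ is odd. Thus (H2)
always gives an elliptic curve $E^\prime/K$. It has good reduction outside $T$,
and $\rhobar_{E,p} \cong \rhobar_{E^\prime,p}$. These representations are
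irreducible, so we may replace $E^\prime$ by any isogenous curve.

Next we determine the $2$-division field of $E^\prime$. Each Frey curve has a
point of order $2$ over $K$ and full $2$-torsion over $L$. By
\eqref{eqn:equal}, $E^\prime$ satisfies the hypothesis of
Lemma~\ref{lem:isog}. So we may suppose that $K(E^\prime[2])$ is $K$ or $L$.
Assume for a contradiction that it is $K$.

In part (I) we use the prime $\fr$. A curve with full $2$-torsion has a
quadratic twist that is semistable at $\fr$, namely a Legendre curve with
integral parameter. So inertia at $\fr$ acts on $E^\prime[p]$ through a group
of order dividing $2p$. This contradicts Lemma~\ref{lem:frey}(iii).

In part (II) we use a prime $\fl \mid 3$; note that $\fl \notin T$. The
hypothesis on the order of $3$ implies that $\fl$ is inert in $L$ and that
$\Norm(\fl) \equiv 1 \pmod{4}$. Hence $\delta^2$ and $-\delta^2$ are
non-squares modulo $\fl$. By Corollary~\ref{cor:small} we may suppose
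$3 \nmid s$, so that $3$ divides exactly one of $ab$ and $d$. The identity
\[
(\zeta+\zeta^{-1})^2 A\Abar=d^2+(\zeta+\zeta^{-1})^2ab
\]
then shows that $A\Abar$ is a non-zero square modulo $\fl$. In the notation of
\eqref{eqn:pair}, the Frey curve has $v=-\delta^2A\Abar$ and
$v^\prime=\delta^2s^2$. Both are non-squares modulo $\fl$. By
Lemma~\ref{lem:finite} and \eqref{eqn:equal}, we get
$\# E^\prime(\F_\fl) \equiv 2 \pmod{4}$, which is again a contradiction.

Therefore $K(E^\prime[2])=L$, and Proposition~\ref{prop:kron} applies. In case
(a), $E^\prime$ has potentially multiplicative reduction at $\fq \ne \fr$,
since $\pi_\fq$ is special. This is impossible, as $j(E^\prime)$ is integral at
$\fq$. In cases (b) and (c), both $E$ and $E^\prime$ have potentially good
reduction above $2$. The isomorphism $E[p] \cong E^\prime[p]$ gives
$M(E)=M(E^\prime)$ for every embedding $L \hookrightarrow W$.
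Lemmas~\ref{lem:E2} and~\ref{lem:Ew} show that this is impossible too. The
proof is complete.

\section{Proof of Theorem~\ref{thm:density}}
We may enlarge $S$ so that $2 \in S$. Let $R$ be the set of primes $r \ge 5$
such that $r \equiv 3 \pmod{8}$ and every $q \in S$ is a quadratic non-residue
modulo $r$. A non-residue has even order, so for $r \in R$ we may apply
Theorem~\ref{thm:prime}(I), including the case $C=16$. By quadratic reciprocity
and Dirichlet's theorem, $\sum_{r \in R} 1/r$ diverges.

\begin{prop}\label{prop:two}
Let $m=r_1r_2$, where $r_1$, $r_2 \in R$ are distinct. There are only finitely
many pairs of coprime integers $(a,b)$ such that
\[
a^m+b^m=Cc^e
\]
for some $c \ne 0$, some $e \ge 2$, and some $C \ge 3$ whose prime factors
belong to $S$.
\end{prop}
\begin{proof}
Replacing $c$ by a power, we may suppose that $e=p$ is prime. Suppose first
that $p$ is large in terms of $m$ and $S$. Applying
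Theorem~\ref{thm:prime}(I), with $r=r_1$, to $(a^{r_2},b^{r_2},c)$ gives
$r_1 \mid c$. Applying Corollary~\ref{cor:small}, with $r=r_2$ and $\ell=r_1$,
to $(a^{r_1},b^{r_1},c)$ gives $r_1 \nmid c$. Hence $p$ is bounded.

For each remaining $p$ we absorb $p$-th powers from $C$ into $c^p$. This leaves
finitely many equations $x^m+y^m=C_0z^p$. As $2/m+1/p<1$, each has finitely
many solutions with $\gcd(x,y,z)=1$, by Darmon and Granville
\cite[Theorem 2]{DG}.
\end{proof}

The rest of the argument follows \cite{Granville} and \cite{HB}. Call $n$
\textbf{exceptional} if the conclusion of Theorem~\ref{thm:density} fails for
$n$. Let $m$ be as in Proposition~\ref{prop:two}, and suppose that $n=km$ is
exceptional, with proper solution $(a,b,c)$. Then $(a^k,b^k)$ belongs to the
finite set of the proposition. Since $\lvert a^n+b^n \rvert \ge C \ge 3$, we
have $\max(\lvert a \rvert,\lvert b \rvert) \ge 2$, and so $k$ is bounded. Thus
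$m$ has only finitely many exceptional multiples.

Now let $R_0 \subset R$ be finite. All but finitely many exceptional integers
are divisible by at most one prime of $R_0$. The exceptional integers therefore
have upper density at most
\[
\left(1+\sum_{r \in R_0} \frac{1}{r-1}\right)
\prod_{r \in R_0}\left(1-\frac{1}{r}\right).
\]
This tends to $0$ as $R_0$ exhausts $R$, and the theorem follows.

\bigskip

\noindent \textbf{Remark.}
Theorem~\ref{thm:density} gives some information about $C=1$. If $n$ is not
exceptional and $(a,b,c)$ is a proper solution of $x^n+y^n=z^e$ with $e \ge 2$,
then $c$ has no prime factor $q \in S$. For otherwise we could take $C=q^e$.

\section{Examples: Signatures $(13,13,p)$, $(17,17,p)$ and an Infinite Family}
The residues of odd order modulo $13$ are $1$, $3$ and $9$. Let $C \ge 3$,
$C \ne 16$, have no prime factor $\equiv 0$, $1$, $3$, $9 \pmod{13}$. By
Theorem~\ref{thm:prime}(I), for large $p$ the equation $x^{13}+y^{13}=Cz^p$ has
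no proper solution with $13 \nmid c$. The corresponding result of Dieulefait
and Freitas \cite{DF}, as improved in \cite[Theorem 4]{FS}, requires $C$ to be
divisible by one of $3$, $5$, $7$, $11$. On the other hand it holds for all
$p>71$, and it allows prime factors $\equiv 3$, $9 \pmod{13}$.

Part (II) of Theorem~\ref{thm:prime} gives a complete asymptotic resolution for
infinitely many prime signatures.

\begin{thm}\label{thm:ex}
Let $r$ be a prime, and let $C \ge 3$ be an integer coprime to $3r$, with
$C \ne 16$. Suppose that either
\begin{itemize}
\item[(I)] $r=17$, $257$ or $65537$, and no prime factor of $C$ is
$\equiv 1 \pmod{r}$; or
\item[(II)] $r \equiv 5 \pmod{24}$, and no prime factor of $C$ is a fourth
power modulo $r$.
\end{itemize}
Then $x^r+y^r=Cz^p$ has no proper solution for all sufficiently large primes
$p$.
\end{thm}
\begin{proof}
Let $S$ be the set of primes dividing $2C$. In case (I) the group
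$(\Z/r\Z)^*$ is a $2$-group, so only the identity has odd order. In case (II)
the elements of odd order are the fourth powers, and $2$ is a non-residue. Thus
every prime of $S$ has even order modulo $r$. In both cases
$r \equiv 5 \pmod{12}$, so $3$ is a non-residue and its order is divisible by
$4$. Now apply Theorem~\ref{thm:prime}(II).
\end{proof}

\end{document}
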